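\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Wave-packet model with guaranteed error bounds for matter-wave interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scaling models replace the Gross-Pitaevskii equation (GPE) for a Bose-Einstein condensate by a few ordinary differential equations. Between the ideal-gas and Thomas-Fermi limits they have no small parameter, and their accuracy is known from numerical comparisons. We turn Japha's generalized wave-packet model into an exact method, which encloses the solution of the GPE between upper and lower bounds. The errors of the model obey exactly linear equations, driven by four non-negative energies whose sum satisfies a balance law. This bounds the wave-packet sizes, expansion rates and mean phase by a static energy error times factors computed from ordinary differential equations. The bounds hold for every repulsive interaction strength and every time-dependent harmonic potential, and we extend them to rotating traps. For release from a spherical trap, and for expansion in a one-dimensional waveguide, the exact cloud size lies between two explicit scaling solutions that differ by less than $0.97\%$, at all times and for all atom numbers. We also prove that monotone isotropic expansion of a ground state cannot raise its phase-space area above the initial value. Finally, we obtain a guaranteed visibility for an imperfectly recombined interferometer and bounds on number-averaged phase diffusion.
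\end{abstract}

\maketitle

\section{Introduction}

The signal of an interferometer with a Bose-Einstein condensate (BEC) depends on the size, expansion rate and phase of the wave-packets in its arms. In mean-field theory these follow from the Gross-Pitaevskii equation (GPE), which is expensive to solve over a whole interferometric sequence. Design and analysis therefore often rely on scaling models.

Scaling solutions are exact for a Gaussian wave-packet of non-interacting atoms and in the Thomas-Fermi (TF) limit~\cite{CastinDum,Kagan}, where rotating traps can also be treated~\cite{Meister}. The range between these limits has been covered by Gaussian variational equations~\cite{PerezGarcia,Thomas}, by an expansion around the cloud center~\cite{Jamison}, and by imposing self-similarity on average~\cite{GueryOdelin,Modugno,Viedma}. Japha~\cite{Japha} combined the kinetic term of a Gaussian with the interaction term of an inverted parabola. He applied the resulting model to interferometric coherence and found percent-level agreement with the GPE in numerical examples. Further scaling equations for all interaction regimes were recently proposed by Marinica {\it et al.}~\cite{Marinica}.

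We are not aware of an error bound for any of these models at intermediate interaction strengths. Viedma and Modugno~\cite{Viedma} pointed out the absence of proofs. They also found that a model which works well for spherical clouds can miss the aspect ratio of an anisotropic one by up to $50\%$. To trust a scaling prediction for a new sequence, one has had to solve the GPE after all.

Here we remove this need. The Gaussian and parabolic terms of Ref.~\cite{Japha} cannot describe the same wave function, but each is a sharp lower bound on the energy it represents. We keep the non-negative remainders and derive exact equations for their effect on the motion. The outcome is an interval that must contain the GPE result, computed from the model trajectory and one static energy. No assumption is made about the shape of the evolving wave function, and no expansion in the interaction strength is used.

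Section~\ref{sec:evolution} derives the bounds. The main result is Eq.~(\ref{eq:main}), and its explicit consequences are Eqs.~(\ref{eq:anytrap}), (\ref{eq:onepercent}) and~(\ref{eq:monotone}). Section~\ref{sec:coherence} applies the bounds to visibility, phase and phase diffusion, and Sec.~\ref{sec:outlook} discusses their limits. Rotating traps are treated in Appendix~\ref{app:rotation}. All results are analytical.

\section{Wave-packet evolution}
\label{sec:evolution}

Several of our tools have a long history. The second moments of the GPE obey exact equations, which in general do not close~\cite{Vlasov,Moments}. Lushnikov~\cite{Lushnikov} combined them with the uncertainty relation to obtain collapse criteria for attractive interactions. Measuring the energy relative to a reference flow is the modulated-energy method used for hydrodynamic limits~\cite{Brenier,LinZhang}. Bounds on quantum evolution from positivity and Lagrange multipliers were developed in Ref.~\cite{Lawrence}. The new point here is that, with the model of Ref.~\cite{Japha} as the reference, the error equations contain no nonlinear remainder at any interaction strength.

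We set $\hbar=m=1$ and measure ${\bf r}$ from the center of mass, which separates exactly in a quadratic potential. A wave-packet holding a fraction $\eta(t)>0$ of the $N$ atoms obeys
\be
i\partial_t\psi=\Big[-\tfrac12\nabla^2+\tfrac12\sum_{j=1}^3Q_j(t)r_j^2+g\eta N\rho\Big]\psi,
\qquad \rho=|\psi|^2,\quad \int\rho=1,
\label{eq:GPE}
\ee
with $g=4\pi a_s>0$. The curvatures $Q_j$ are piecewise continuous and may have either sign. The fraction $\eta$ is continuous and piecewise smooth for $t\ge0$, and sudden splitting at $t=0$ is described by $\eta(0)<1$. We consider solutions with finite $\langle r^2\rangle$ and $\langle\hat p^2\rangle$, the standard class for this equation~\cite{Carles}, and write
\be
\sigma_j^2=\langle r_j^2\rangle,\quad
C_j={\rm Re}\langle r_j\hat p_j\rangle,\quad
K_j=\tfrac12\langle\hat p_j^2\rangle,\quad
U=\tfrac12g\eta N\int\rho^2 .
\ee

\subsection{Generalized Thomas-Fermi approximation and its remainder}
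\label{sec:static}

Take any reference widths $s_j>0$ and expansion rates $\xi_j$. The kinetic energies of a Gaussian and the interaction energy of an inverted parabola with these widths are
\be
T_j=\frac1{8s_j^2},\qquad
W=\frac{\beta a_s\eta N}{4s_1s_2s_3},\qquad \beta=\frac{60}{7^{5/2}},
\label{eq:TW}
\ee
where $\beta$ is the constant $\beta_{3D}$ of Ref.~\cite{Japha}. We compare the actual state with the reference through
\be
\sigma_j^2=s_j^2(1+2\epsilon_j),\qquad
\theta=\sum_j\epsilon_j,\qquad
c_j=C_j-\xi_j\sigma_j^2 .
\ee
These are definitions, and $\epsilon_j$ need not be small. With $\hat\pi_j=\hat p_j-\xi_jr_j$, the kinetic energy relative to the reference flow is
\be
\tilde K_j=\tfrac12\langle\hat\pi_j^2\rangle=K_j-\xi_jC_j+\tfrac12\xi_j^2\sigma_j^2 .
\label{eq:Ktilde}
\ee

Next introduce the parabola
\be
\Pi({\bf r})=\frac{15}{8\pi7^{3/2}s_1s_2s_3}\Big(1-\sum_j\frac{r_j^2}{7s_j^2}\Big),
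\qquad \Pi_\pm=\max\{\pm\Pi,0\}.
\ee
Its positive part is a normalized density with widths $s_j$. It satisfies $\frac12g\eta N\int\Pi_+^2=W$ and $g\eta N\,\Pi(0)=\frac72W$. We define four non-negative energies, which we call the deficits:
\be
D_j=\frac12\Big\|\Big(\hat\pi_j-\frac{ir_j}{2s_j^2}\Big)\psi\Big\|^2,\qquad
D_0=\frac{g\eta N}2\int\big[(\rho-\Pi_+)^2+2\rho\,\Pi_-\big].
\label{eq:deficits}
\ee
Their sum is $D=\sum_\alpha D_\alpha$, where Greek indices run from 0 to 3. The deficit $D_j$ measures the departure from a Gaussian along axis $j$. The deficit $D_0$ measures the departure from the parabola, and expresses the classical fact that a parabola minimizes $\int\rho^2$ at fixed variance~\cite{Hodges}.

Expanding the squares and using $[r_j,\hat\pi_j]=i$ gives $D_j=\tilde K_j+T_j(1+2\epsilon_j)-2T_j$ and $D_0=U-g\eta N\int\rho\Pi+W$. Since $g\eta N\int\rho\Pi=W(2-\theta)$, every wave function satisfies
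\be
\tilde K_j=T_j(1-2\epsilon_j)+D_j,\qquad U=W(1-\theta)+D_0 .
\label{eq:decomp}
\ee
With $\Omega_j=(2T_j+W)/s_j^2$, the terms containing $\epsilon_j$ cancel in the combination
\be
\sum_j\big(\tilde K_j+\tfrac12\Omega_j\sigma_j^2\big)+U=2\sum_jT_j+\tfrac52W+D .
\label{eq:energy}
\ee

Consider now a static trap with frequencies $\omega_j$, and put $\eta=1$ and $\xi_j=0$. The generalized TF (GTF) equations of Ref.~\cite{Japha} are $\Omega_j=\omega_j^2$. When they hold, the left side of Eq.~(\ref{eq:energy}) is the GPE energy per atom. The ground-state energy $E_{\rm GP}$ therefore exceeds $E_{\rm GTF}=2\sum_jT_j+\frac52W$ by exactly the minimum of $D$.

For a BEC prepared in the ground state $\Phi_0$ we use either of two choices of initial reference widths:
(a) the GTF widths, or
(b) the true widths of $\Phi_0$.
Suppose that a real trial function with widths $s_j$ has kinetic energy $(1+u)\sum_jT_j$ and interaction energy $(1+v)W$. Then the deficit of $\Phi_0$ obeys
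\be
D\le u\sum_jT_j+vW .
\label{eq:trial}
\ee
For choice (a) this holds because $\Phi_0$ minimizes $D$. For choice (b) it holds because $\Phi_0$ minimizes the energy and has the same potential energy as the trial function. Appendix~\ref{app:trial} provides a trial function with $u=1/12$ and $v<1/12$. Hence, for every trap and atom number,
\be
D\le\frac1{12}\Big(\sum_jT_j+W\Big),\qquad
E_{\rm GTF}\le E_{\rm GP}\le\frac{25}{24}E_{\rm GTF}.
\label{eq:static}
\ee
Other trial functions give $D\le0.22\,W$, and $D/W\to0$ in the TF limit. The deficit is thus never a large part of the energy, and its share vanishes in both limits. Sudden splitting multiplies $W$ and $D_0$ by $\eta(0)$ and can only reduce $D$.

\subsection{Evolution equations}

From now on the reference follows the model of Ref.~\cite{Japha},
\be
\ddot s_j=\frac{2T_j+W}{s_j}-Q_js_j,\qquad \xi_j=\frac{\dot s_j}{s_j},
\label{eq:model}
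\ee
so that $\dot\xi_j+\xi_j^2+Q_j=\Omega_j$. The model energies change as $\dot T_j=-\Gamma_jT_j$ and $\dot W=-\Gamma_0W$, with
\be
\Gamma_j=2\xi_j,\qquad \Gamma_0=\sum_j\xi_j-\dot\eta/\eta .
\ee
The exact solution obeys the virial and energy identities
\be
\frac{d\sigma_j^2}{dt}=2C_j,\qquad
\dot C_j=2K_j+U-Q_j\sigma_j^2,\qquad
\frac d{dt}\Big(\sum_jK_j+U\Big)=-\sum_jQ_jC_j+\frac{\dot\eta}\eta U .
\label{eq:virial}
\ee
The first of these gives $c_j=s_j^2\dot\epsilon_j$. By Eq.~(\ref{eq:Ktilde}), the other two become
\begin{align}
\dot c_j&=2\tilde K_j+U-\Omega_j\sigma_j^2,\label{eq:cdot}\\
\frac d{dt}\Big(\sum_j\tilde K_j+U\Big)&=-\sum_j(2T_j+W)\dot\epsilon_j-\sum_j\Gamma_j\tilde K_j-\Gamma_0U .
\label{eq:Edot}
\end{align}

We insert Eq.~(\ref{eq:decomp}) into Eq.~(\ref{eq:cdot}) and use $\Omega_j\sigma_j^2=(2T_j+W)(1+2\epsilon_j)$. The result is
\be
({\cal L}\epsilon)_j\equiv\frac d{dt}\big(s_j^2\dot\epsilon_j\big)+(8T_j+2W)\epsilon_j+W\sum_i\epsilon_i=2D_j+D_0 .
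\label{eq:error}
\ee
The operator ${\cal L}$ is the linearization of Eq.~(\ref{eq:model}), yet nothing has been neglected.

To find the evolution of $D$, note that
\[
\frac d{dt}\Big[\sum_jT_j(1-2\epsilon_j)+W(1-\theta)\Big]
=-\sum_j(2T_j+W)\dot\epsilon_j-\sum_j\Gamma_jT_j(1-2\epsilon_j)-\Gamma_0W(1-\theta).
\]
Subtracting this from Eq.~(\ref{eq:Edot}) leaves the balance law
\be
\dot D=-\sum_\alpha\Gamma_\alpha D_\alpha .
\label{eq:balance}
\ee
This law has no source term and does not involve $\epsilon_j$. Errors in the widths therefore do not feed back into the deficit. As far as the widths are concerned, the only unknown left by the GPE is how $D$ is shared among its four parts.

\subsection{Two-sided bounds}

Consider a linear combination of errors at a final time $t_f$ and errors accumulated on the way,
\be
{\cal O}=\Big[\sum_j(a_j\epsilon_j+b_jc_j)+\sum_\alpha e_\alpha D_\alpha\Big]_{t_f}
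+\int_0^{t_f}dt\,\Big[\sum_jh_j\epsilon_j+\sum_\alpha w_\alpha D_\alpha\Big],
\label{eq:obs}
\ee
with given coefficients. For example, the error $\epsilon_i(t_f)$ of one width corresponds to $a_j=\delta_{ij}$ and all other coefficients zero. Let $z_j(t)$ solve the linear problem
\be
{\cal L}z=h,\qquad z_j(t_f)=b_j,\qquad s_j^2\dot z_j\big|_{t_f}=-a_j .
\label{eq:adjoint}
\ee
The time derivative of $\sum_j(z_jc_j-s_j^2\dot z_j\epsilon_j)$ is $z\cdot{\cal L}\epsilon-\epsilon\cdot{\cal L}z$. Integrating it and using Eq.~(\ref{eq:error}) gives
\be
{\cal O}={\cal O}_0+\sum_\alpha e_\alpha D_\alpha(t_f)+\int_0^{t_f}dt\sum_\alpha\kappa_\alpha D_\alpha ,
\label{eq:duhamel}
\ee
where
\be
\kappa_j=2z_j+w_j,\qquad \kappa_0=\sum_jz_j+w_0,\qquad
{\cal O}_0=\sum_j\big(z_jc_j-s_j^2\dot z_j\epsilon_j\big)_{t=0}.
\ee

Now take any continuous, piecewise differentiable function $\gamma(t)$. By Eq.~(\ref{eq:balance}), $d(\gamma D)/dt=\sum_\alpha(\dot\gamma-\Gamma_\alpha\gamma)D_\alpha$. Combining the integral of this identity with Eq.~(\ref{eq:duhamel}) yields
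\be
{\cal O}-{\cal O}_0=\gamma(0)D(0)+\sum_\alpha[e_\alpha-\gamma(t_f)]D_\alpha(t_f)+\int_0^{t_f}dt\sum_\alpha m_\alpha D_\alpha,
\qquad m_\alpha=\kappa_\alpha-\Gamma_\alpha\gamma+\dot\gamma .
\label{eq:identity}
\ee
We choose $\gamma$ so that all the unknown terms have one sign. Define $\gamma_\pm$ by
\be
\begin{aligned}
-\dot\gamma_+&=\max_\alpha(\kappa_\alpha-\Gamma_\alpha\gamma_+),&\qquad \gamma_+(t_f)&=\max_\alpha e_\alpha,\\
-\dot\gamma_-&=\min_\alpha(\kappa_\alpha-\Gamma_\alpha\gamma_-),& \gamma_-(t_f)&=\min_\alpha e_\alpha .
\end{aligned}
\label{eq:gamma}
\ee
The right sides are globally Lipschitz in $\gamma_\pm$, so each equation has a unique solution on $[0,t_f]$. For $\gamma_+$ the coefficients $m_\alpha$ and $e_\alpha-\gamma(t_f)$ are all non-positive, and for $\gamma_-$ they are all non-negative. Since $D_\alpha\ge0$, we arrive at our main result. {\it For every initial state, every repulsive interaction strength, every sequence $Q_j(t)$, $\eta(t)$ and every $t_f$, the solution of the GPE satisfies}
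\be
\gamma_-(0)\,D(0)\ \le\ {\cal O}-{\cal O}_0\ \le\ \gamma_+(0)\,D(0).
\label{eq:main}
\ee

To use it, one integrates Eq.~(\ref{eq:model}) forward and Eqs.~(\ref{eq:adjoint}) and~(\ref{eq:gamma}) backward. For a ground state we start with $\dot s_j(0)=0$. With choice (b), ${\cal O}_0=0$ and $D(0)$ is the difference between the true and model release energies.

With choice (a), not even the ground state has to be computed. The stationary form of Eq.~(\ref{eq:error}) has a positive definite matrix and expresses $\epsilon_j(0)$ linearly through the $D_\alpha(0)$. Each of ${\cal O}_0+\gamma_\pm(0)D(0)$ is then a known linear function of four non-negative numbers whose sum is limited by Eq.~(\ref{eq:static}). Its extreme values occur at the five corners of that simplex.

The interval~(\ref{eq:main}) is the narrowest that follows from Eqs.~(\ref{eq:error}) and~(\ref{eq:balance}) and positivity. Its ends are reached if the whole deficit is always placed in a component whose coefficient in Eq.~(\ref{eq:identity}) vanishes.

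A wave function cannot be both Gaussian and parabolic, and this fact narrows the interval further. Write
\be
\psi({\bf r},t)=(s_1s_2s_3)^{-1/2}\,e^{i\sum_j\xi_jr_j^2/2}\,\phi(r_1/s_1,r_2/s_2,r_3/s_3,t).
\label{eq:frame}
\ee
The ratios $d_0=D_0/W$ and $d_j=D_j/T_j$ are functionals of $\phi$ with no parameters. Hence
\be
f(y_0,y_1,y_2,y_3)=\inf_{\|\phi\|=1}\sum_\alpha y_\alpha d_\alpha[\phi],\qquad y_\alpha\ge0,
\ee
is a universal homogeneous function. By Sec.~\ref{sec:static}, it equals $E_{\rm GP}-E_{\rm GTF}$ for the static trap in which $W=y_0$ and $T_j=y_j$. For any $\gamma$ with $m_\alpha\ge0$ and $\gamma(t_f)\le\min_\alpha e_\alpha$, Eq.~(\ref{eq:identity}) gives
\be
{\cal O}-{\cal O}_0\ge\gamma(0)D(0)+\int_0^{t_f}dt\,f(m_0W,m_1T_1,m_2T_2,m_3T_3).
\label{eq:refined}
\ee
The corresponding upper bound follows by applying this to $-{\cal O}$. Ground-state energies alone thus constrain the dynamics far from equilibrium.

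The gain is easily seen at weak coupling, for fixed $t_f$ and $e_\alpha=0$. First-order perturbation theory gives $f=v_Gy_0+O(y_0^2)$ at positive $y_j$, where $v_G$ is the Gaussian value of $v$. Choose $\gamma$ with $\gamma(t_f)=0$ and $\min_\alpha m_\alpha$ equal to a positive constant. Then $D(0)=v_GW(0)+O(g^2)$ and $m_0W=\kappa_0W+d(\gamma W)/dt$, so the right side of Eq.~(\ref{eq:refined}) is $v_G\int\kappa_0W\,dt+O(g^2)$. The upper bound has the same expansion. The refined interval therefore has length $O(g^2)$, although the model~(\ref{eq:model}) itself errs at order $g$.

\subsection{Specific examples}

\subsubsection{Expansion from an arbitrary trap}

Take choice (b), and suppose that $\dot s_j\ge0$ and $\dot\eta\le0$. Let $\zeta(t)=\exp\int_0^t\min_j\xi_j\,dt'$. Then $\Gamma_\alpha\ge2\dot\zeta/\zeta$, so that $D\le D(0)/\zeta^2$, and also $s_j\ge\zeta s_j(0)$. Equation~(\ref{eq:error}) describes a forced oscillator with energy
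\[
{\cal H}=\sum_j\Big[\frac{c_j^2}{2s_j^2}+(4T_j+W)\epsilon_j^2\Big]+\frac12W\theta^2,\qquad {\cal H}(0)=0 .
\]
Each coefficient in ${\cal H}$ decays at a rate of at least $2\dot\zeta/\zeta$, and the force vector $(2D_j+D_0)_j$ has length at most $2D$. With $s_{\min}=\min_js_j$ we get
\[
\dot{\cal H}\le-\frac{2\dot\zeta}\zeta{\cal H}+\frac{2D}{s_{\min}}\sqrt{2{\cal H}},
\qquad\text{and so}\qquad
\zeta\sqrt{2{\cal H}}\le\frac{2D(0)}{s_{\min}(0)}\int_0^t\frac{dt'}{\zeta^2}.
\]
Since $|\dot\epsilon_j|\le\sqrt{2{\cal H}}/s_j$, one more integration gives
\be
|\epsilon_j(t)|\le\frac{D(0)}{s_j(0)s_{\min}(0)}\Big(\int_0^t\frac{dt'}{\zeta^2}\Big)^2 .
\label{eq:anytrap}
\ee

This is cruder than Eq.~(\ref{eq:main}), but it controls arbitrarily long free flight. For $Q_j=0$ each $s_j$ is convex. Thus $\xi_j\ge1/(t+t_*)$ for $t\ge t_1$, where $t_1=1/\omega_{\max}$ and $t_*=\max_js_j(0)/\dot s_j(t_1)$. It follows that $\int_0^\infty\zeta^{-2}dt\le2t_1+t_*$.

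For $\eta=1$ the time $t_*$ is bounded independently of $N$. The stationary relation $\omega_j^2s_j^2=2T_j+W+2D_j+D_0$ and $D\le0.22W$ place the initial $\ddot s_j/s_j$ between $\omega_j^2/1.44$ and $\omega_j^2$. Up to $t_1$ the widths grow by at most a factor $3/2$, so the accelerations drop by at most $(3/2)^4$, and $t_*\le7.3\,\omega_{\max}/\omega_{\min}^2$. For every trap, the relative width error of the model is therefore bounded uniformly in time and atom number. It tends to zero, uniformly in time, in both the ideal-gas and TF limits.

The linear dependence on $D(0)$ cannot be improved. In free flight with constant $\eta$, Eqs.~(\ref{eq:model}) and~(\ref{eq:virial}) give $\frac{d^2}{dt^2}\sum_j(\sigma_j^2-s_j^2)=4D(0)+2(U-W)$. As $U\ge0$ and $W\to0$, the sum grows asymptotically at least as $2D(0)t^2$.

\subsubsection{Spherical expansion and expansion in a tight waveguide}

Consider the ground state of a spherical trap ($d=3$), or of the one-dimensional GPE that describes a tight waveguide ($d=1$). With only one width we can use the exact radius $R=\langle r^2\rangle^{1/2}$ as the reference, taking $s_j=R/\sqrt d$ and $\xi_j=\dot R/R$. Put $\lambda=R/R(0)$, $x=1/\lambda$ and $\tilde K=\sum_jK_j-\frac12\dot R^2$. For any isotropic curvature $Q(t)$, Eq.~(\ref{eq:virial}) gives
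\be
R\ddot R=2\tilde K+d\,U-QR^2,\qquad
\frac d{dt}(\tilde K+U)=-\frac{\dot R}R(2\tilde K+d\,U)+\frac{\dot\eta}\eta U .
\label{eq:iso}
\ee
Equation~(\ref{eq:decomp}) with $\epsilon_j=0$ gives $\tilde K\ge T_*x^2$ and $U\ge W_*x^d$, where $T_*$ and $W_*$ are the initial values of $\sum_jT_j$ and $W$. For $d=1$ the same argument applies with the one-dimensional parabola, for which $\int\Pi_+^2=3/(5^{3/2}s)$.

Now let $Q=0$ and keep $\eta$ constant, so that $\dot R>0$ for $t>0$. By Eq.~(\ref{eq:iso}), the deficit $\tilde K+U-T_*x^2-W_*x^d$ decays at a relative rate between $2\dot R/R$ and $d\,\dot R/R$. It therefore lies between $D(0)x^{k+1}$ and $D(0)x^k$, where $k=2$ for $d=3$ and $k=1$ for $d=1$. The release energy $E=\frac12\dot R^2+\tilde K+U=T_*+W_*+D(0)$ is conserved, so
\be
G_{q_-}(x)\le\frac{\dot R^2}{2E}\le G_{q_+}(x),\qquad G_q(x)=1-(1-q)x^k-qx^{k+1}.
\label{eq:speed}
\ee
Here $q_-=W_*/E$ for $d=3$, $q_-=T_*/E$ for $d=1$, and $q_+=q_-+D(0)/E$. Define the scaling solution $\lambda_q(t)$ by
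\be
\int_1^{\lambda_q}\frac{d\lambda'}{\sqrt{G_q(1/\lambda')}}=\frac{\sqrt{2E}}{R(0)}\,t .
\label{eq:lambdaq}
\ee
Separation of variables in Eq.~(\ref{eq:speed}) gives $\lambda_{q_-}\le\lambda\le\lambda_{q_+}$.

It remains to bound the distance between these curves. Differentiating Eq.~(\ref{eq:lambdaq}) at fixed $t$, with $x=1/\lambda_q$, we find
\be
\frac{\partial\ln\lambda_q}{\partial q}=\frac x2\sqrt{G_q(x)}\int_x^1\frac{y^{k-2}(1-y)}{G_q(y)^{3/2}}\,dy .
\label{eq:dq}
\ee
The ratio $G_q(y)/G_0(y)$ is $1+qy^2/(1+y)$ for $k=2$ and $1+qy$ for $k=1$. It is at least one and increases with $y$, so Eq.~(\ref{eq:dq}) is bounded by the same expression with $q=0$. For $k=2$ that expression is $x(1-x)/2\le1/8$. For $k=1$, with $w^2=1-x$, it is
\[
w(1-w^2)\,{\rm artanh}\,w=w^2-\sum_{l\ge1}\frac{2w^{2l+2}}{4l^2-1}\le w^2-\tfrac23w^4-\tfrac2{15}w^6<\tfrac13 ,
\]
since the polynomial has its maximum $0.332\ldots$ at $w^2=0.630\ldots$. Hence $\ln(\lambda_{q_+}/\lambda_{q_-})$ is at most $D(0)/8E$ for $d=3$ and $D(0)/3E$ for $d=1$.

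For $\eta=1$, Eq.~(\ref{eq:static}) gives $D(0)/E\le1/13$ in three dimensions, and Appendix~\ref{app:trial} gives $D(0)/E<0.0288$ in one. In both cases
\be
\lambda_{q_-}(t)\le\lambda(t)\le\lambda_{q_+}(t)<1.0097\,\lambda_{q_-}(t)
\qquad\text{for all $t\ge0$ and all $N$.}
\label{eq:onepercent}
\ee
The geometric mean of the two curves reproduces the GPE to within $0.49\%$. Its only inputs are the radius and release energy of the ground state. If a spherical BEC is split in half at release, then $D(0)/E<0.116$ (Appendix~\ref{app:trial}) and the factor $1.0097$ is replaced by $1.015$.

\subsubsection{Comparison with a frozen profile}

A natural alternative to Eq.~(\ref{eq:model}), in the spirit of Ref.~\cite{GueryOdelin}, is to insert the rescaled exact ground state into the virial identity. We show that in spherical expansion the error of this frozen-profile model has a definite sign.

Let $d=3$. Allow any isotropic $Q(t)$ for which $y=\eta/\lambda$ does not increase, with $y(0)\le1$. Define $A=\lambda^2\tilde K$ and $B=\lambda^3U/\eta$, and let $\Delta A$ and $\Delta B$ be their changes since $t=0$. Equation~(\ref{eq:iso}) reads $d(A+yB)/dt=\dot yB$, or
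\be
\Delta A+y\Delta B=\int_0^t\dot y\,\Delta B\,dt' .
\label{eq:AB}
\ee
Remove the quadratic phase $\dot Rr^2/2R$ from $\psi$ and scale the result back to the radius $R(0)$. This state has kinetic energy $A$ and, for $N$ atoms, interaction energy $B$. In the initial trap it has the same potential energy as $\Phi_0$. Therefore $\Delta A+\Delta B\ge0$. The ground state is unique up to a phase~\cite{LSY}, so equality requires $\Delta A=\Delta B=0$.

Suppose that $\Delta B$ is negative at some time $t$, and let $-b<0$ be its minimum on $[0,t]$, reached at $t_1$. Equation~(\ref{eq:AB}) at $t_1$ gives $\Delta A-y(t_1)b\le b[y(0)-y(t_1)]$. Hence $\Delta A+\Delta B\le b[y(0)-1]\le0$, which forces $\Delta B(t_1)=0$, a contradiction. We conclude that $\Delta B\ge0$, and then Eq.~(\ref{eq:AB}) gives
\be
B(t)\ge B(0),\qquad A(t)+yB(t)\le A(0)+yB(0),\qquad A(t)\le A(0).
\label{eq:monotone}
\ee

The quantity $A$ is proportional to $\sigma_j^2\langle\hat p_j^2\rangle-C_j^2$, the squared phase-space area of the cloud. This area never exceeds its initial value, however non-adiabatic the expansion. The middle inequality says that the energy $\tilde K+U$ left after an ideal collimation pulse is at most its frozen-profile value.

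In free flight the frozen-profile solution is $\lambda_{q_0}$, with $q_0=U(0)/E\ge q_-$. The middle inequality allows $q_-$ in Eq.~(\ref{eq:speed}) to be raised to $q_0$. This model therefore never overestimates the radius, and for $\eta=1$ it underestimates it by less than $0.97\%$.

\section{Interferometric coherence}
\label{sec:coherence}

Loss of visibility through imperfect recombination was studied for Gaussian wave-packets in Ref.~\cite{Englert}, and for expanding condensates within scaling approximations in Refs.~\cite{Roura,Japha}. Phase diffusion of evolving condensates has been described by number-dependent mean-field wave functions~\cite{SinatraCastin,Li,Japha}. The relevant errors of the model have the form~(\ref{eq:obs}), so they can now be bounded. As in Ref.~\cite{Japha}, each arm obeys its own GPE and the interaction between the arms is neglected.

\subsection{Visibility of a two-state interferometer}

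Let the two arms evolve identically from the ground state, apart from final displacements $\delta{\bf R}$ and $\delta{\bf P}$. The visibility is $V=|\langle e^{i\hat X}\rangle|$, where $\hat X=\delta{\bf P}\cdot{\bf r}-\delta{\bf R}\cdot\hat{\bf p}$. Mirror symmetry removes $\langle\hat X\rangle$ and the cross terms between different axes. With $\delta\tilde P_j=\delta P_j-\xi_j\delta R_j$, Eq.~(\ref{eq:decomp}) gives
\be
\langle\hat X^2\rangle=\sum_j\Big(s_j^2\delta\tilde P_j^2+\frac{\delta R_j^2}{4s_j^2}\Big)+{\cal O}.
\label{eq:X2}
\ee
The sum is the Gaussian estimate of Ref.~\cite{Japha}. The correction ${\cal O}$ has the non-zero coefficients
\[
a_j=2s_j^2\delta\tilde P_j^2-4T_j\delta R_j^2,\qquad b_j=-2\,\delta\tilde P_j\,\delta R_j,\qquad e_j=2\,\delta R_j^2 .
\]
Equation~(\ref{eq:main}) thus encloses $\langle\hat X^2\rangle$, and with it the loss $1-V\simeq\frac12\langle\hat X^2\rangle$ at small displacements.

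For finite displacements, let $X_+^2$ be the upper end of this interval. The function equal to $\cos\sqrt y$ for $0\le y\le\pi^2$ and to $-1$ beyond is convex, non-increasing and nowhere above $\cos\sqrt y$. Jensen's inequality gives a bound of Mandelstam-Tamm type~\cite{MT},
\be
V\ge\langle\cos\hat X\rangle\ge\cos X_+\qquad(X_+\le\pi/2).
\ee
This guarantees a visibility without knowledge of the final wave-packet shape. In monotone spherical expansion, Eq.~(\ref{eq:monotone}) gives in addition
\[
\langle\hat X^2\rangle\le\tfrac13\big|R\,\delta{\bf P}-\dot R\,\delta{\bf R}\big|^2+\frac{2A(0)}{3\lambda^2}|\delta{\bf R}|^2 .
\]
At a given radius and expansion rate, the true cloud is no more sensitive to small displacements than a rescaled ground state.

\subsection{Phase and phase diffusion}

The model of Ref.~\cite{Japha} assigns to the wave-packet a phase $\varphi$ with $\dot\varphi=-2\sum_jT_j-\frac72W$. Its exact counterpart is $\bar\varphi=\int_0^{t_f}{\rm Im}\langle\phi|\partial_t\phi\rangle\,dt$, the accumulated density-weighted phase rate in the frame~(\ref{eq:frame}). In that frame the trap curvature is $\Omega_j$, and
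$\dot{\bar\varphi}=-\sum_j(\tilde K_j+\frac12\Omega_j\sigma_j^2)-2U$. Equations~(\ref{eq:decomp}) and~(\ref{eq:energy}) then give
\be
\bar\varphi-\varphi=\int_0^{t_f}dt\,\Big(W\theta-\sum_jD_j-2D_0\Big).
\ee
This is bounded on both sides by Eq.~(\ref{eq:main}), with $h_j=W$, $w_j=-1$ and $w_0=-2$. The integrated interaction energy ${\cal U}=\int_0^{t_f}U\,dt$ is bounded in the same way, because ${\cal U}-\int W\,dt$ corresponds to $h_j=-W$ and $w_0=1$.

Phase diffusion is governed by the cloud-averaged sensitivity $\Theta=-{\rm Im}\langle\psi|\partial_\eta\psi\rangle$ to a constant fraction $\eta$. For symmetric arms with number uncertainty $\Delta N$ in each, the added phase spread is $2|\Theta|\Delta N/N$ to first order in $\Delta N/N$. Differentiating Eq.~(\ref{eq:GPE}) with respect to $\eta$ gives
\[
\dot\Theta=gN\int\rho\,\partial_\eta(\eta\rho)=\eta^{-1}\partial_\eta(\eta U).
\]
After sudden splitting $\Theta(0)=0$, and therefore
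\be
\int_{\eta_1}^{\eta_2}\eta\,\Theta\,d\eta=\eta_2\,{\cal U}(\eta_2)-\eta_1\,{\cal U}(\eta_1).
\ee
The bounds on ${\cal U}$ at two atom numbers thus enclose a weighted average of $\Theta$ between them.

\section{Conclusions and outlook}
\label{sec:outlook}

The generalized wave-packet model differs from the GPE by four non-negative energies. They drive exactly linear error equations, and their sum obeys a source-free balance law. Predictions of size, expansion rate and mean phase can therefore be replaced by intervals that contain the exact result, at the cost of a few more ordinary differential equations. For spherical and one-dimensional expansion, the percent-level accuracy previously seen in numerical examples is now guaranteed, by Eq.~(\ref{eq:onepercent}), for all times and atom numbers.

The method has limits. The uniform figure of $0.97\%$ applies only to those two geometries. Elsewhere the interval must be evaluated for the sequence at hand. It can be wide for the slow axis of a very elongated cloud, and it can grow exponentially under sustained breathing. The bounds concern moments and the mean phase, and they do not determine the wave function or the value of $\Theta$ at a single atom number. They also do not cover corrections beyond mean-field theory.

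Two extensions seem useful. The function $f$ depends on only three ratios, so a single table of ground-state energies would make Eq.~(\ref{eq:refined}) available for all sequences. Anharmonic potentials and the overlap of the arms add source terms to Eqs.~(\ref{eq:error}) and~(\ref{eq:balance}), and bounding these terms would bring them within the same scheme.

\appendix

\section{Rotating traps}
\label{app:rotation}

Let the potential be $\frac12{\bf r}^TQ(t){\bf r}$ with any symmetric matrix $Q(t)$. The reference is now a positive definite covariance matrix $S$ and a symmetric velocity gradient $\Xi$, evolving by
\be
\dot S=\Xi S+S\Xi,\qquad \dot\Xi+\Xi^2+Q=\Omega\equiv\tfrac14S^{-2}+WS^{-1}.
\ee
In $W$ and $\Pi$ we replace $s_1s_2s_3$ by $\sqrt{\det S}$ and $\sum_jr_j^2/s_j^2$ by ${\bf r}^TS^{-1}{\bf r}$. Then $\Gamma_0=\tr\Xi-\dot\eta/\eta$. With $\hat{\bm\pi}=\hat{\bf p}-\Xi{\bf r}$, define
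\[
{\sf E}=\langle{\bf r}{\bf r}^T\rangle-S,\qquad
{\sf C}={\rm Re}\langle{\bf r}\hat{\bm\pi}^T\rangle,\qquad
{\sf K}=\tfrac12\langle\hat{\bm\pi}\hat{\bm\pi}^T\rangle,\qquad
\theta=\tfrac12\tr S^{-1}{\sf E}.
\]
The kinetic deficit is the positive semidefinite matrix ${\sf D}_{ij}=\frac12{\rm Re}\langle\hat b_i\psi|\hat b_j\psi\rangle$, where $\hat{\bf b}=\hat{\bm\pi}-\frac i2S^{-1}{\bf r}$. Expanding the squares as before gives
\be
{\sf K}={\sf T}+{\sf D},\qquad {\sf T}=\tfrac18\big(S^{-1}-S^{-1}{\sf E}S^{-1}\big),\qquad U=W(1-\theta)+D_0 .
\label{eq:matdecomp}
\ee
The Ehrenfest relations $\dot{\bf r}=\hat{\bm\pi}+\Xi{\bf r}$ and $\dot{\hat{\bm\pi}}=-\Xi\hat{\bm\pi}-\Omega{\bf r}-g\eta N\nabla\rho$ yield, with $I$ the unit matrix,
\begin{align}
\dot{\sf E}&=\Xi{\sf E}+{\sf E}\Xi+{\sf C}+{\sf C}^T,\label{eq:matE}\\
\dot{\sf C}&=[\Xi,{\sf C}]+2{\sf K}+UI-(S+{\sf E})\Omega\nonumber\\
&=[\Xi,{\sf C}]-\tfrac14S^{-1}{\sf E}S^{-1}-{\sf E}\Omega-W\theta I+2{\sf D}+D_0I,\label{eq:matC}\\
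\frac d{dt}(\tr{\sf K}+U)&=-2\tr\Xi{\sf K}-\Gamma_0U-\tr\Omega{\sf C}.\label{eq:matK}
\end{align}
Equation~(\ref{eq:matE}) implies $\dot\theta=\tr S^{-1}{\sf C}$ and $\tr\dot{\sf T}=-2\tr\Xi{\sf T}-\frac14\tr S^{-2}{\sf C}$. Subtracting the derivative of $\tr{\sf T}+W(1-\theta)$ from Eq.~(\ref{eq:matK}), we find for $D=\tr{\sf D}+D_0$
\be
\dot D=-2\tr\Xi{\sf D}-\Gamma_0D_0 .
\ee

Equations~(\ref{eq:matE}) and~(\ref{eq:matC}) are linear, with source $2{\sf D}+D_0I$. By variation of constants, any linear function of ${\sf E}(t_f)$ and ${\sf C}(t_f)$ has the form
\[
{\cal O}={\cal O}_0+\int_0^{t_f}dt\,\tr\big[Z(2{\sf D}+D_0I)\big].
\]
Here ${\cal O}_0$ comes from the homogeneous evolution of the initial data. The symmetric matrix $Z(t)$ is defined so that $\tr ZM$ is the value of ${\cal O}$ for the homogeneous solution starting at time $t$ from ${\sf E}=0$ and ${\sf C}=M=M^T$.

The integrand in Eq.~(\ref{eq:identity}) becomes $\tr[(2Z-2\gamma\Xi+\dot\gamma I){\sf D}]+(\tr Z-\Gamma_0\gamma+\dot\gamma)D_0$. The trace of a product of positive semidefinite matrices is non-negative. Equation~(\ref{eq:main}) therefore holds with $\gamma_\pm(t_f)=0$, provided that the maximum and minimum in Eq.~(\ref{eq:gamma}) run over the three eigenvalues of $2(Z-\gamma_\pm\Xi)$ and the number $\tr Z-\Gamma_0\gamma_\pm$.

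\section{Trial functions}
\label{app:trial}

We use densities $\rho_n\propto(1-r^2)^n$ in the unit ball of dimension $d$, a family applied to trapped condensates by Fetter~\cite{Fetter}. Rescaling the axes gives them any desired widths without changing $u$ or $v$. The integrals $M_n=\int_0^1r^{d-1}(1-r^2)^n\,dr$ obey $M_0=1/d$ and $M_n=2nM_{n-1}/(2n+d)$. The variance along one axis is $1/(2n+d+2)$. For $n>1$ the kinetic energy is
\[
\frac18\int\frac{|\nabla\rho_n|^2}{\rho_n}=\frac{n^2}2\,\frac{M_{n-2}-M_{n-1}}{M_n}=\frac{d\,n(2n+d)}{8(n-1)}.
\]
The integral of $\rho_n^2$ is proportional to $M_{2n}/M_n^2$, and $n=1$ is the parabola. Hence
\be
u=\frac{d+2}{(n-1)(2n+d+2)},\qquad
1+v=\frac{M_{2n}M_1^2}{M_n^2M_2}\Big(\frac{d+4}{2n+d+2}\Big)^{d/2}.
\ee

For $d=3$ and $n=5$ this gives
\[
u=\frac1{12},\qquad 1+v=\frac7{30}\cdot\frac{108108}{7429}\Big(\frac7{15}\Big)^{3/2}=1.0824\ldots<\frac{13}{12},
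\]
as required for Eq.~(\ref{eq:static}).

For $d=3$ and $n=4$ we have $u=5/39$ and $v=0.06511\ldots$. After splitting in half, Eq.~(\ref{eq:trial}) gives $D(0)\le uT_*+2vW_*<0.131(T_*+W_*)$, so that $D(0)/E<0.116$.

For $d=1$ and $n=7$ we have $u=1/34$ and $v=0.02951\ldots$. Thus $D(0)<0.0296(T_*+W_*)$ and $D(0)/E<0.0288$.

A three-dimensional Gaussian has $u=0$ and $v=v_G=7^{5/2}/(60\sqrt\pi)-1<0.22$. Finally, $v\to0$ as $n\to1$. Letting first $\sum_jT_j/W\to0$ and then $n\to1$ in Eq.~(\ref{eq:trial}) shows that $D/W\to0$ in the TF limit.

\end{document}
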